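# A short proof that Magnabosco's spaces of non-constant dimension satisfy CD(0,N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnabosco proved that certain weighted regions of the $\ell^\infty$ plane satisfy $\mathsf{CD}(0,N)$, and obtained from them $\mathsf{CD}(0,N)$ spaces of non-constant dimension. We give a short, self-contained proof based on one midpoint formula and one scalar inequality. The constants are explicit and give such examples for every $N>2$.

## 1. Introduction

Let $(X,d)$ be a compact metric space with a finite Borel measure $\mathfrak m$. For a probability measure $\mu=\rho\,\mathfrak m+\mu^s$ with $\mu^s\perp\mathfrak m$, put
$$S_N(\mu)=-\int\rho^{1-1/N}\,d\mathfrak m .$$
The space satisfies the $\mathsf{CD}(0,N)$ condition of Lott–Villani and Sturm [LV, S] if any two probability measures $\mu_0,\mu_1\ll\mathfrak m$ are joined by a constant speed $W_2$-geodesic of measures $\mu_t\ll\mathfrak m$ such that
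$$S_{N'}(\mu_t)\le(1-t)S_{N'}(\mu_0)+tS_{N'}(\mu_1)\qquad\text{for all }N'\ge N \tag{1}$$
and all $t\in[0,1]$.

Let $k,K>0$, and let $f\in C^2([-1,1])$ satisfy
$$0\le f<3k,\qquad |f'|\le k,\qquad |f''|\le 1. \tag{2}$$
Equip
$$X_f=\{(x,y): -1\le x\le 1,\ 0\le y\le f(x)\}$$
with the $\ell^\infty$ distance $d$. Let $\mathfrak m_{f,K}$ be the image of the measure $e^{-Ku^2}dx\,du$ on $[-1,1]\times[0,1]$ under $(x,u)\mapsto(x,uf(x))$. Where $f>0$, it has Lebesgue density
$$m(x,y)=\frac1{f(x)}\exp\Big(-K\frac{y^2}{f(x)^2}\Big).$$
Where $f=0$, it is a multiple of length measure on the $x$-axis.

**Theorem.** *Suppose that $\eta:=22k<K/(2K+1)$, and put*
$$N=2+\frac{2(K+\eta)^2}{K-(2K+1)\eta}. \tag{3}$$
*Then $(X_f,d,\mathfrak m_{f,K})$ satisfies $\mathsf{CD}(0,N)$ for every $f$ as in (2). In particular, it satisfies $\mathsf{CD}(0,9K+2)$ whenever $k\le 1/100$ and $K\ge1$.*

The last assertion follows from $2(1.22K)^2/(0.34K)<9K$.

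**Corollary.** *For every $N>2$ there is a compact $\mathsf{CD}(0,N)$ space, with a measure of full support, that has an open subset of dimension one and an open subset of dimension two.*

Indeed, (3) is arbitrarily close to $2$ if first $K$ and then $k$ is chosen small, and we may take $f(x)=\frac k3\max(x,0)^3$. No such space exists for $N<2$, since $N$ bounds the Hausdorff dimension [S, Corollary 2.5]. We make no claim about $N=2$.

### Previous results

Ketterer and Rajala [KR] constructed a space of non-constant dimension with the weaker property $\mathsf{MCP}(0,3)$. Magnabosco [M1] introduced the measures above and proved $\mathsf{CD}(0,\infty)$ for particular profiles $f$. The main theorem of [M2], Theorem 3.1 there, states that for $k$ small and $K$ large there is a finite $N$ for which $\mathsf{CD}(0,N)$ holds for all positive $f$ satisfying (2). Corollary 3.4 there extends this to $f\ge0$. The value displayed in that proof is $N=32K+3$, with $K\ge16$.

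That is the only earlier proof I know. It starts from Rajala's existence and structure theory for a particular optimal map [R]. It uses a midpoint defined by three formulas, with its properties and main estimates imported from [M1]. It then verifies a Jacobian inequality separately for four classes of pairs of points. The hardest class needs an auxiliary curve, an auxiliary interpolation of the Jacobian, generalized convexity estimates for both, and a further division into cases.

### What is new

The Theorem contains both results of [M2], with explicit constants and a larger range of parameters. The main contribution is the proof, which has two simplifications.

1. We define the midpoint by one cutoff formula in the relative height $y/f(x)$. All the curvature estimates then reduce to a single scalar inequality, Lemma 1(c), proved at once for every pair of points. No auxiliary curves or convexity lemmas are needed.
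2. We express the endpoints of the transport as functions of the midpoint. The one-variable functions that arise are automatically monotone and Lipschitz. We therefore never need the existence, injectivity or differentiability of an optimal map.

Several ideas are borrowed. Combining a non-affine midpoint with the triangular structure of a selected plan is due to Rajala [R]. Selecting a plan by a secondary minimization goes back at least to [AKP]. The two model midpoints in Section 2, and the idea of interpolating between them, come from [M1]. Parametrizing a monotone relation by its midpoints is Minty's device [Mi]. Applying the arithmetic–geometric mean inequality to a triangular Jacobian is Knothe's [Kn].

### Standard facts used

We use three general facts about probability measures $\mu_0,\mu_1$ on a compact metric space $X$.

* **(F1)** There are continuous $\varphi,\psi$ with $\varphi(z_0)+\psi(z_1)\le d(z_0,z_1)^2$ such that a coupling of $\mu_0,\mu_1$ is optimal for $d^2$ exactly when it is concentrated on the set where equality holds [V, Theorem 5.10].
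* **(F2)** Let $c:X^2\to[0,\infty]$ be lower semicontinuous, and suppose some coupling has finite cost. Then a minimizing coupling exists [V, Theorem 4.1]. It is concentrated on a Borel set in which any two pairs satisfy $c(z_0,z_1)+c(z_0',z_1')\le c(z_0,z_1')+c(z_0',z_1)$ [BGMS, Theorem 1(a)].
* **(F3)** The probability measures on $X$ form a compact space under $W_2$ [V, Chapter 6]. For finite $\mathfrak m$ and $N>1$, the functional $S_N$ is lower semicontinuous on it [S, Lemma 1.1].

Write $X=X_f$ and $\mathfrak m=\mathfrak m_{f,K}$. **In Sections 2–4 we assume $f>0$.** The index $i$ ranges over $\{0,1\}$. Note that $\eta<1/2$ and $k<1/44$.

## 2. The midpoint

Given $z_i=(x_i,y_i)\in X$, put
$$x=\frac{x_0+x_1}2,\qquad r=\frac{|x_1-x_0|}{2f(x)},\qquad u_i=\frac{y_i}{f(x_i)},\qquad u=\frac{u_0+u_1}2,\qquad \delta=\frac{u_1-u_0}2 .$$
Thus $u_i,u\in[0,1]$ and $|\delta|\le1/2$. Put also
$$a_i=\frac{f(x_i)}{f(x)}-1,\qquad h=\frac{a_0u_0+a_1u_1}2=\frac{a_0+a_1}2\,u+\frac{a_1-a_0}2\,\delta .$$
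By (2) and Taylor's formula,
$$|a_i|\le kr,\qquad |h|\le kr,\qquad |a_0+a_1|\le f(x)r^2\le3kr^2. \tag{4}$$

There are two natural points above $x$. The one of relative height $u$ is adapted to the measure, but need not be a midpoint. The affine midpoint has relative height $u+h$, but need not lie in $X$. We pass from the first to the second as $|\delta|/r$ grows.

Fix a $C^1$ function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $[-\frac12,\frac12]$, $\chi=1$ outside $(-\frac34,\frac34)$, and $|\chi'|\le5$. Define
$$\boxed{\,M(z_0,z_1)=(x,Y),\qquad Y=f(x)\,U,\qquad U=u+\chi(\delta/r)\,h.\,}$$
When $r=0$ we have $h=0$, and we set $U=u$. The map $M$ is continuous because $|h|\le kr$.

The correction acts only where $r<2|\delta|$. There it will cost $O(k\delta^2)$, which is absorbed by the gain $K\delta^2$ from the Gaussian weight.

**Lemma 1.** *The map $M$ takes values in $X$ and has the following properties.*

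**(a)** *For fixed $x_0,x_1$, the function $Y$ is $C^1$ in $(y_0,y_1)$, and*
$$\lambda_i:=2\frac{\partial Y}{\partial y_i}\ \ge\ \lambda_*:=\frac{\min f}{2\max f}>0 .$$

**(b)** *Every pair $(z_0,z_1)$ is of at least one of two kinds:*

* *straight: $M=\frac12(z_0+z_1)$ and $\lambda_0=\lambda_1=1$;*
* *shallow: $|Y-y_i|<\frac12|x_1-x_0|$ for both $i$.*

*In particular, $d(z_i,M)=\frac12d(z_0,z_1)$, and all pairs with $|y_1-y_0|\ge|x_1-x_0|$ are straight.*

**(c)** *The numbers $w_i=\dfrac{m(z_i)}{\lambda_i\,m(M)}$ satisfy $w_0^{1/n}+w_1^{1/n}\le2$ for all real $n\ge N-2$.*

*Proof.* For fixed $x_0,x_1$ we have $2\,\partial U/\partial u_i=1+\beta_i$, where
$$\beta_i=\chi(\delta/r)\,a_i-(-1)^i\chi'(\delta/r)\,\frac hr$$
and $\beta_i=0$ if $r=0$. We claim that
$$|U-u|\le\eta\delta^2,\qquad |\beta_i|\le\eta|\delta|,\qquad |\beta_0+\beta_1|\le\eta\delta^2. \tag{5}$$
The left sides vanish unless $0<r<2|\delta|$. In that case (4) gives $|h|\le\frac32kr^2+kr|\delta|\le4kr|\delta|$, and so
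$$|U-u|\le8k\delta^2,\qquad |\beta_i|\le2k|\delta|+20k|\delta|,\qquad |\beta_0+\beta_1|\le|a_0+a_1|\le12k\delta^2 .$$
This proves (5). In particular $|U-u|\le|\delta|$, so $U$ lies between $u_0$ and $u_1$, and $M\in X$.

(a) We have $\lambda_i=(1+\beta_i)f(x)/f(x_i)$ and $|\beta_i|\le1/4$.

(b) If $|\delta|\ge\frac34r$, then $U=u+h$ and $\beta_i=a_i$, so the pair is straight. Otherwise it is shallow, because
$$\frac{|Y-y_i|}{f(x)}=|U-(1+a_i)u_i|\le|\delta|+2kr<r .$$

(c) The factors involving $f$ cancel, leaving
$$\log w_i=K(U^2-u_i^2)-\log(1+\beta_i).$$
Write $\log w_0=P+Q$ and $\log w_1=P-Q$. For $|\beta|\le\frac14$ we have $-\log(1+\beta)\le-\beta+\beta^2$ and $|\log(1+\beta)|\le2|\beta|$. Since $u_0^2+u_1^2=2u^2+2\delta^2$ and $u_1^2-u_0^2=4u\delta$, the bounds (5) give
$$P\le K(U^2-u^2-\delta^2)+\big(\tfrac\eta2+\eta^2\big)\delta^2\le-\big(K-(2K+1)\eta\big)\delta^2,$$
$$|Q|\le2(K+\eta)|\delta| .$$
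By (3), $P+Q^2/(2n)\le0$ for $n\ge N-2$. Hence
$$\tfrac12\big(w_0^{1/n}+w_1^{1/n}\big)=e^{P/n}\cosh(Q/n)\le\exp\Big(\frac Pn+\frac{Q^2}{2n^2}\Big)\le1.\qquad\square$$

## 3. The plan

When comparing two pairs $(z_0,z_1)$ and $(z_0',z_1')$, we write $\Delta$ for the primed value of a quantity minus its unprimed value.

Cover $X^2$ by countably many Borel *cells*. Each cell comes with linear coordinates $(s,t)$ on the plane that preserve Lebesgue measure.

* *Horizontal cells.* Write the relatively open set $\{|x_1-x_0|>|y_1-y_0|\}$ as a countable union of products $B_0\times B_1$ of relatively open sets. On each product use $(s,t)=(x,y)$.
* *Vertical cells.* Do the same for $\{|x_1-x_0|<|y_1-y_0|\}$, using $(s,t)=(y,x)$.
* *Two diagonal cells.* These are the sets $\{x_0\pm y_0=x_1\pm y_1\}$, with $(s,t)=(x\pm y,y)$.

Let $(s_i,t_i)$ denote the coordinates of $z_i$.

**Lemma 2.** *Any two probability measures on $X$ have a $d^2$-optimal coupling $\pi$ concentrated on a Borel set $\Gamma$ with the following properties.*

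**(a)** *$M$ is injective on $\Gamma$.*

**(b)** *Any two pairs of $\Gamma$ in the same cell satisfy $\Delta s_0\,\Delta s_1\ge0$. If $\Delta s_0=\Delta s_1=0$, they also satisfy $\Delta t_0\,\Delta t_1\ge0$.*

*Proof.* Let $Z$ be the closed equality set in (F1). Apply (F2) to the cost equal to the squared Euclidean distance on $Z$ and to $+\infty$ elsewhere. This gives a $d^2$-optimal coupling $\pi$, concentrated on a Borel set $\Gamma\subset Z$. For two pairs of $\Gamma$, put
$$D=d(z_0,z_1')^2+d(z_0',z_1)^2-d(z_0,z_1)^2-d(z_0',z_1')^2 .$$
By (F1), $D\ge0$, and $D=0$ forces both crossed pairs to lie in $Z$. Expanding the Euclidean squares in (F2) therefore gives
$$D\ge0,\qquad\text{and}\qquad D=0\ \Longrightarrow\ \langle\Delta z_0,\Delta z_1\rangle\ge0. \tag{6}$$

(a) Suppose two pairs of $\Gamma$, of lengths $2l$ and $2l'$, have the same image $(x,y)$ under $M$. Both crossed distances are at most $l+l'$, so $0\le D\le-2(l-l')^2$. Thus $l=l'$, both crossed distances equal $2l$, and $\langle\Delta z_0,\Delta z_1\rangle\ge0$.

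If both pairs are straight, then $\Delta z_1=-\Delta z_0$, so they coincide.

Otherwise we may assume that $(z_0,z_1)$ is shallow. Then $|y_1'-y_0|\le|y_1'-y|+|y-y_0|<2l$, so $|x_1'-x_0|=2l$. Since $x_0$ and $x_1'$ are both within $l$ of $x$, we get $x_1'=2x-x_0=x_1$, and then $x_0'=x_0$. Consequently $\Delta y_0\,\Delta y_1\ge0$. As $Y$ is strictly increasing in each $y_i$ and $\Delta Y=0$, the pairs coincide.

(b) A horizontal or vertical cell also contains the crossed pairs, so there $D=2\Delta s_0\,\Delta s_1$. Both claims then follow from (6).

In a diagonal cell, $\Delta s_0=\Delta s_1$. If both vanish, the four points lie on one diagonal line, and $2\Delta t_0\,\Delta t_1=D\ge0$. $\square$

## 4. The entropy of the midpoint

**Proposition 3.** *Let $\mu_i=\rho_i\mathfrak m$ be probability measures, and take $\pi$ from Lemma 2. Then $\nu=M_\#\pi$ is an absolutely continuous $W_2$-midpoint of $\mu_0$ and $\mu_1$, and*
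$$S_{N'}(\nu)\le\tfrac12S_{N'}(\mu_0)+\tfrac12S_{N'}(\mu_1)\qquad\text{for all }N'\ge N. \tag{7}$$

*Proof.* Lemma 1(b) gives $W_2(\mu_i,\nu)\le\frac12W_2(\mu_0,\mu_1)$, so $\nu$ is a midpoint. By inner regularity, $\pi$ is concentrated on a countable union of compact subsets of $\Gamma$, each contained in one cell. Fix one such set $C$, and work in the coordinates of its cell.

*Step 1: the endpoints as functions of the midpoint.* By Lemma 2(a), $M|_C$ has a continuous inverse $(T_0,T_1):M(C)\to C$.

Let $(s,t)$ be the coordinates of $M(z_0,z_1)$. Then $2s=s_0+s_1$. For fixed $s_0,s_1$, the number $2t$ is given by a $C^1$ function of $(t_0,t_1)$ on a rectangle. Its partial derivatives are at least $\lambda_*$, and equal $\lambda_0,\lambda_1$ on the cell. In a horizontal cell this is Lemma 1(a). In the other cells all pairs are straight, and the function is $t_0+t_1$.

By Lemma 2(b), the two terms of $2\Delta s=\Delta s_0+\Delta s_1$ never have opposite signs. So $s_i$ is a nondecreasing $2$-Lipschitz function of $s$ alone. When $\Delta s=0$, the same reasoning and the mean value theorem show that $t_i$ is a nondecreasing $L$-Lipschitz function of $t$, with $L=2/\lambda_*$. Thus
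$$T_i(s,t)=\big(\sigma_i(s),\tau_i(s,t)\big).$$
Extend $\sigma_i$ and each $\tau_i(s,\cdot)$ to nondecreasing Lipschitz functions on $\mathbb R$. For $\tau_i$, the formula $\min\{\tau_i(s,t')+L(t-t')_+:(s,t')\in M(C)\}$ does this and is jointly Borel.

Put $p_i=\sigma_i'\ge0$ and $q_i=\lambda_i\,\partial_t\tau_i\ge0$. Differentiate the expression for $2s$ in $s$, and that for $2t$ in $t$. Since a subset of $\mathbb R$ has only countably many isolated points, this gives
$$p_0+p_1=2,\qquad q_0+q_1=2\qquad\text{Lebesgue-a.e. on }M(C). \tag{8}$$

*Step 2: the density of $\nu$.* Let $E\subset M(C)$ be compact. By Lemma 2(a), every pair of $\Gamma$ with midpoint in $E$ belongs to $C$. Hence
$$\nu(E)\le\mu_i(T_i(E))=\int_E(\rho_im)(T_i)\;\sigma_i'\;\partial_t\tau_i\;ds\,dt .$$
The equality is Fubini's theorem together with the one-variable substitution rule for nondecreasing Lipschitz functions, applied to $\sigma_i$ and then to $\tau_i(s,\cdot)$. Such functions fail to be injective only on intervals of constancy, which contribute nothing to either side.

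The countably many sets $M(C)$ carry $\nu$, so $\nu=\rho\,\mathfrak m$ for some density $\rho$. Comparing densities and using the definition of $w_i$, we obtain
$$0<\rho(M(z_0,z_1))\le\rho_i(z_i)\,p_i\,q_i\,w_i\qquad\text{for $\pi$-a.e. }(z_0,z_1)\in C. \tag{9}$$

*Step 3: the entropy inequality.* Let $N'\ge N$ and $n=N'-2$. The weighted arithmetic–geometric mean inequality, (8) and Lemma 1(c) give
$$\sum_i(p_iq_iw_i)^{1/N'}\le\sum_i\frac{p_i+q_i+n\,w_i^{1/n}}{N'}\le2 .$$
With (9), this yields
$$\rho_0(z_0)^{-1/N'}+\rho_1(z_1)^{-1/N'}\le2\,\rho(M(z_0,z_1))^{-1/N'}$$
for $\pi$-a.e. pair in each $C$, hence $\pi$-a.e. Integrating against $\pi$ proves (7). $\square$

## 5. Proof of the Theorem

Two routine limits remain. Both use the following observation: a probability measure $\mu_t$ satisfying (1), with $\mu_0,\mu_1\ll\mathfrak m$, is itself absolutely continuous. Indeed, by dominated convergence, $-S_{N'}(\mu)$ tends to the mass of the absolutely continuous part of $\mu$ as $N'\to\infty$.

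**Midpoints when $f$ has zeros.** For large $j$, the positive function $f_j=f+1/j$ satisfies (2). The map $R_j(x,uf_j(x))=(x,uf(x))$ moves points by at most $1/j$ and sends $\mathfrak m_{f_j,K}$ to $\mathfrak m$.

Given $\mu_i=\rho_i\mathfrak m$, put $\mu_i^j=(\rho_i\circ R_j)\,\mathfrak m_{f_j,K}$. These measures have the same entropies as $\mu_i$, and $(R_j)_\#\mu_i^j=\mu_i$. Let $\nu_j$ be the image under $R_j$ of their midpoint from Proposition 3. By Jensen's inequality, pushing forward both a measure and its reference measure does not increase $S_{N'}$. So $\nu_j$ satisfies (7). Moreover,
$$W_2(\mu_i,\nu_j)\le\tfrac12W_2(\mu_0,\mu_1)+3/j .$$
By (F3), a subsequence converges to a midpoint satisfying (7). It is absolutely continuous by the observation.

**From midpoints to geodesics.** For every $f$ as in (2), any two absolutely continuous probability measures now have an absolutely continuous midpoint satisfying (7). Taking such midpoints repeatedly defines $\mu_t$ for dyadic $t$. These measures satisfy (1) and
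$$W_2(\mu_t,\mu_{t'})=|t-t'|\,W_2(\mu_0,\mu_1).$$
By (F3), this family extends to a geodesic that satisfies (1) for all $t\in[0,1]$. By the observation, every $\mu_t$ is absolutely continuous. $\square$
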